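# Multiply quantized vortices stabilized by the Bogoliubov gap in a quantum fluid of light

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multiply quantized vortex carries negative-energy core modes, which normally make it dynamically unstable. Such vortices were recently held stationary in a polariton fluid, and their survival was attributed to losses outpacing the instability. Here we prove that a coherent drive can remove the instability altogether. A lower bound on the density guarantees a real Bogoliubov spectrum, and nonlinear stability at every loss rate, for every winding number. Under a flat-top helical pump the bound holds as soon as the Bogoliubov gap reaches the pump detuning. This threshold is sharp: below it, all sufficiently large charges are unstable at weak loss. Above it, a vortex of large charge $C$ is stable although it holds at least of order $C^2$ negative-energy modes.

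---

A vortex of winding number $C>1$ in a conservative superfluid tends to split. A negative-energy excitation trapped in its ergoregion resonates with an outgoing positive-energy wave, and both grow [1–3]. In a finite trap, interference suppresses this process in certain parameter windows [2].

Driven fluids of light offer other ways to hold such a multiply quantized vortex (MQV). Inward currents sustain MQVs under incoherent pumping [4]. Under a confined coherent pump, simulations find stable vortices with $C\le5$ at finite loss [5]. Guerrero *et al.* [6] produced a stationary $C=4$ polariton vortex without a drain and resolved its negative-energy core modes. In their account, the vortex survives because the loss rate exceeds the instability rate. This leaves open what happens in a better cavity or at another charge.

Here we show that no competition between rates is needed. A coherent pump opens a gap $\Delta$ in the bulk Bogoliubov spectrum [7,8], whereas a core mode cannot lie deeper below the pump frequency than the detuning $\delta$. For $\Delta\ge\delta$ the core mode has no outgoing partner. We turn this picture into an exact criterion, without the WKB approximation, and prove that the threshold cannot be lowered.

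Our argument uses a different frequency shift in each azimuthal channel, an idea applied by Beyer to massive fields around a Kerr black hole [9]. There the mass that guarantees stability grows with the azimuthal number. Here one finite gap protects all channels and all charges.

***Driven-dissipative vortex—*** Let $\delta=\omega_{\rm p}-\omega_0>0$. We measure frequencies in units of $\delta$ and lengths in units of $\sqrt{\hbar/2m^\star\delta}$, and absorb the interaction constant $g$ into the field. In the frame of the pump, the model of Ref. [6] reads

$$
i\partial_t\psi=\Big(-\nabla^2-1+|\psi|^2+W(r)-\frac{i\gamma}{2}\Big)\psi-P(r)e^{iC\theta}. \tag{1}
$$

The pump profile $P$ and the shift $W\ge0$ are bounded. For a bounded stationary state $\psi_C=\Phi(r)e^{iC\theta}$ of density $n=|\Phi|^2$, the exciton reservoir gives $W=\beta n$, to which a static potential may be added. As in Ref. [6], $W$ is held fixed when the state is perturbed.

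We write perturbations as
$$
e^{iC\theta-\gamma t/2}\big[u\,e^{i(m\theta-\omega t)}+v^*e^{-i(m\theta-\omega^*t)}\big].
$$
The spinor $w=(u,v)^T$ obeys $\mathcal L_mw=\omega w$, where $\mathcal L_m=\sigma_3H_m$ and

$$
H_m=-\nabla_r^2-1+2n+W+\begin{pmatrix}(C+m)^2/r^2&\Phi^2\\ \Phi^{*2}&(C-m)^2/r^2\end{pmatrix}. \tag{2}
$$

Here $\nabla_r^2=r^{-1}\partial_r r\partial_r$, and radial integrals use the measure $r\,dr$. The norm of a mode is $Q=\|u\|^2-\|v\|^2$ and its energy is $\omega Q$. It grows if $\operatorname{Im}\omega>\gamma/2$.

***Stability criterion—*** Let $y=C^2/r^2$, and let $d=1-y$ be the detuning reduced by the kinetic energy of rotation. Define

$$
\Omega_m=\frac{m(m+2C)}{C^2}\quad(-2C\le m\le0), \tag{3}
$$

with $\Omega_m=0$ for $m<-2C$ and $\Omega_m=-\Omega_{-m}$ for $m>0$.

**Theorem 1.** *Let $C\ge1$, and suppose that at every radius*

$$
\begin{pmatrix}2n+W&n\\ n&2n+W-2d\end{pmatrix}\ge0. \tag{4}
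$$

*Then every $\mathcal L_m$ has real spectrum, and every eigenmode satisfies $(\omega-\Omega_m)Q>0$. Moreover, for any $\gamma>0$ and $0<\gamma'<\gamma/2$, all sufficiently small perturbations in $H^2(\mathbb R^2)$ decay as $e^{-\gamma't}$ under the nonlinear equation (1).*

For $W=\beta n$, condition (4) becomes, in laboratory units,

$$
gn+g_{\rm res}n_{\rm res}\ \ge\ \kappa_\beta\Big(\delta-\frac{m^\star v_\theta^2}{2\hbar}\Big),\qquad \kappa_\beta=\frac{2(2+\beta)}{3+\beta}. \tag{5}
$$

Without a reservoir, $\kappa_0=4/3$. The criterion involves neither the loss rate nor the radial flow. It places no condition on the inner core $r<C$, where $d<0$.

The theorem rests on the inequality

$$
\langle w,(H_m-\Omega_m\sigma_3)w\rangle\ge\|\partial_rw\|^2. \tag{6}
$$

To prove it, take $-2C\le m\le0$ and set $\nu=(1+m/C)^2\in[0,1]$, so that $\Omega_m=\nu-1$. We have $(1-m/C)^2\ge2-\nu$. Up to a local phase rotation, the potential matrix of $H_m-\Omega_m\sigma_3$ is therefore bounded below by

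$$
\begin{pmatrix}2n+W-\nu d&n\\ n&2n+W-(2-\nu)d\end{pmatrix}.
$$

This matrix is affine in $\nu$. By (4) it is nonnegative at $\nu=0$ and at $\nu=2$, hence also in between. For $m<-2C$ both centrifugal terms exceed $y$, so the case $\nu=1$ applies. Exchanging $u$ and $v$ covers $m>0$.

For an eigenmode, the left side of (6) equals $(\omega-\Omega_m)Q$, which is therefore positive. The statements on the full spectrum and on nonlinear decay are derived in Sec. I of the Supplemental Material (SM).

***Threshold under a helical pump—*** We next show that a simple pump produces such states. Put $\eta=1/(1+\beta)$. For each $F>0$, the equation

$$
\mathcal N[f]\equiv-\nabla_r^2f+(y-1+f^2)f=F \tag{7}
$$

has a unique bounded positive solution (SM, Sec. II). Then $\Phi=\sqrt\eta\,f$ solves Eq. (1), with $W=\beta n$, for

$$
P=\sqrt\eta\,\big(F-i\gamma f/2\big). \tag{8}
$$

This is a flat-top helical beam with a correction that compensates the loss. The resulting flow is exactly azimuthal. We also consider the uncorrected beam $P=\sqrt\eta F$.

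The bulk blueshift $\kappa>1$ and the bulk gap $\Delta$ are given by

$$
F=\sqrt\kappa\,(\kappa-1),\qquad \Delta^2=(\kappa-1)\big[(1+2\eta)\kappa-1\big]. \tag{9}
$$

It follows that $\Delta\ge1$ exactly when $\kappa\ge\kappa_\beta$.

**Theorem 2.**

*(a) Let $\beta\ge0$ and $\Delta\ge1$. For every $C\ge2$ and every $\gamma>0$, the vortex driven by (8) satisfies (4) and is stable. If $\Delta>1$, the uncorrected beam also supports such a vortex for all $0<\gamma<\gamma_0$, with $\gamma_0$ independent of $C$.*

*(b) Let $0\le\beta\le1/2$ and $0<\Delta<1$. For every sufficiently large $C$, the operator $\mathcal L_{-C}$ has an eigenvalue with $\operatorname{Im}\omega>0$. The vortex is then linearly unstable at small enough $\gamma$, under either pump.*

The proofs are in Secs. II and IV of the SM. For $\beta=0$ the threshold is

$$
F_*=\frac{2}{3\sqrt3}.
$$

This is also the value at which $f^3-f=F$ ceases to have three real roots. In the weak-loss limit, therefore, **vortices of all charges are stable exactly when the pump is at or above the upper edge of the optical bistability loop.**

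The reservoir ratio $\beta=0.49$ measured in Ref. [6] is covered by both parts of the theorem. It gives a threshold blueshift $gn+g_{\rm res}n_{\rm res}\simeq1.43\,\delta$.

***Negative-energy core modes—*** Stabilization does not empty the ergoregion. By Theorem 1, positive-norm modes lie above $\Omega_m$, so they can have negative energy only for $-2C<m<0$. The lower bound (3) is a parabola with its minimum, $-\delta$, at $m=-C$. This agrees with the trapping range and the optimal channel found numerically in conservative fluids [2] and observed in Ref. [6]. At large charge the minimum is approached.

**Theorem 3.** *Take the pump (8) with $\Delta>1$ and $C\ge3$, and put $A=(F+F_*)/(C^2-4)$. If $F<(C^2-6)F_*/2$, there is a normalizable mode with $m=-C$, $Q>0$ and*

$$
-1<\omega\le-1+3A^{2/3}<0. \tag{10}
$$

*As $C\to\infty$ at fixed $F$, the number of negative-energy modes is at least $(1+o(1))\,C^2/[16(F+F_*)]$.*

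The proof is in Sec. III of the SM. For $C=4$ and $\beta=0.49$, a negative-energy mode coexists with stability at every loss rate throughout $0.52\le F\le1.92$. This spans more than a decade in pump intensity.

***Discussion—*** A stationary MQV with trapped negative-energy modes does not require losses faster than its instability. Above threshold the instability rate is exactly zero, and any loss makes the vortex a local attractor. Below threshold, at large charge, the instability is present and losses must outpace it, as described in Ref. [6]. The gap and the detuning can both be measured by coherent probe spectroscopy, so the two regimes can be told apart.

An infinite pump is not essential. Add a barrier of height at least $2\delta$ for $r>R$. Condition (4) then holds outside $R$ for any density. Choose a smooth, compactly supported $\psi_C$ obeying (5) inside $R$, and read the pump off Eq. (1). This gives a stable vortex of any charge at finite pump power.

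The results assume an axisymmetric mean field and, when $\beta>0$, a static reservoir. The experiment [6] used a finite spot without a barrier and had a split core, so we do not assign it to either regime. Theorem 2(b) concerns large charges, and individual small charges may remain stable below threshold.

---

# Supplemental Material

## I. Linear and nonlinear decay

Let $\mathcal L=\bigoplus_m\mathcal L_m$ act on $L^2(\mathbb R^2;\mathbb C^2)$, and define

$$
E(w)=\sum_m\langle w_m,(H_m-\Omega_m\sigma_3)w_m\rangle .
$$

The flow $e^{-i\mathcal Lt}$ conserves the energy and the norm $Q$ in each channel, so it conserves $E$. By (6), $E\ge0$. Since $|\Omega_m|\le1$, the quantity $E+c\|w\|^2$ is equivalent to the squared $H^1$ norm for large $c$.

The Cauchy–Schwarz inequality for the nonnegative form $E$ gives

$$
\Big|\frac{d}{dt}\|w\|^2\Big|\le2E(w)^{1/2}E(\sigma_3w)^{1/2}.
$$

Changing the sign of $v$ affects only the off-diagonal term, so

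$$
E(\sigma_3w)\le S\equiv E(w)+2\|n\|_\infty\|w\|^2 .
$$

Hence $|dS^{1/2}/dt|\le2\|n\|_\infty E^{1/2}$, and

$$
\|e^{-i\mathcal Lt}\|\le c\,(1+|t|) \tag{S1}
$$

on $H^1$.

Because $\mathcal L^\dagger=\sigma_3\mathcal L\sigma_3$, duality gives (S1) on $H^{-1}$, and interpolation gives it on $L^2$. It also holds on $H^2$, whose norm is equivalent to the graph norm of $\mathcal L$. A group with polynomial growth in both time directions has a generator $-i\mathcal L$ with purely imaginary spectrum, so the spectrum of $\mathcal L$ is real.

Now let $\xi=\psi-\psi_C$. Both $\psi_C$ and $\nabla^2\psi_C$ are bounded, so multiplication by $\psi_C$ is bounded on $H^2(\mathbb R^2)$. This space is also an algebra. Duhamel's formula then gives, in the $H^2$ norm and for $\gamma'<\gamma''<\gamma/2$,

$$
\|\xi(t)\|\le c\,e^{-\gamma''t}\|\xi(0)\|+c\int_0^te^{-\gamma''(t-s)}\big(\|\xi\|^2+\|\xi\|^3\big)\,ds .
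$$

Let $X(t)=\sup_{s\le t}e^{\gamma's}\|\xi(s)\|$. Then $X\le c\|\xi(0)\|+c'(X^2+X^3)$. By continuity, $X\le2c\|\xi(0)\|$ for all times if the initial data are small. This completes the proof of Theorem 1.

## II. Mean field under a flat-top pump

### A. Comparison principle

We use the method of sub- and supersolutions [10]. The operator $R_\lambda=(-\nabla_r^2+y+\lambda)^{-1}$ has the positive kernel $I_C(\sqrt\lambda r_<)K_C(\sqrt\lambda r_>)$. It obeys the maximum principle on bounded functions, with $I_C+K_C$ as a barrier.

For $\lambda\ge3\kappa$, the map $x\mapsto R_\lambda[F+(\lambda+1)x-x^3]$ is order preserving on $0\le x\le\sqrt\kappa$. Monotone iteration from the supersolution $\sqrt\kappa$ yields a solution $0<f\le\sqrt\kappa$ of (7).

*Lemma.* If $\varphi,\chi\ge0$ are bounded and $\mathcal N[\varphi]\le F\le\mathcal N[\chi]$ in the sense of distributions on $r>0$, then $\varphi\le\chi$.

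*Proof.* Put $\zeta=R_\lambda1$. For every large $\lambda$, the maximum principle gives $\chi\ge F\zeta$ and $\varphi\le c\zeta$. Thus $\rho=\sup\varphi/\chi$ is finite.

Suppose $\rho>1$. Then $\mathcal N[\rho\chi]\ge\rho F$. For $\lambda$ large enough, $z=\rho\chi-\varphi\ge0$ satisfies $(-\nabla_r^2+y+\lambda)z\ge(\rho-1)F$. Hence $z\ge(\rho-1)F\zeta\ge\epsilon\varphi$ for some $\epsilon>0$. This gives $\varphi\le\rho\chi/(1+\epsilon)$, contradicting the definition of $\rho$. ∎

In particular, $f$ is unique.

### B. Density bounds

Write $N=f^2$, so that $n=\eta N$ and $2n+W=(1+\eta)N$. We show that

$$
\kappa(1-y)\le N\le\kappa \tag{S2}
$$

for all $C\ge2$ if $\kappa\ge4/3$, and for all large $C$ if $\kappa>1$. The upper bound was obtained above.

A function $\sqrt\kappa\,G(y)$ is a subsolution if

$$
\mathcal E_\kappa\equiv-\frac{4y}{C^2}(y\partial_y)^2G+(y-1)G+\kappa G^3-(\kappa-1)\le0 .
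$$

By the lemma, it suffices to find such a $G\ge0$, bounded, with $G^2\ge1-y$.

*Case $\kappa\ge4/3$.* Take $G=3/(3+y+2y^2)$. Then $G^2\ge1-y$, because

$$
9-(1-y)(3+y+2y^2)^2=y\,(3-7y+9y^2+4y^4)\ge0 .
$$

Since $G\le1$, we have $\mathcal E_\kappa\le\mathcal E_{4/3}$. With $\epsilon=4/C^2\le1$, direct expansion gives

$$
\frac{81\,\mathcal E_{4/3}}{y^2G^3}=(1-\epsilon)\,p_0+\epsilon\,p_1,
$$

where

$$
p_0=-2y^2(2y-3)^2-(24y^2-44y+126),
$$
$$
p_1=-99+251y-96y^2-120y^3-8y^4 .
$$

The last quadratic in $p_0$ has negative discriminant, so $p_0<0$. The polynomial $p_1$ is concave for $y\ge0$, with $p_1(0.6)=-9.9168$ and $p_1'(0.6)=-0.712$. It lies below this tangent, so $p_1<0$ for $y\ge0$.

*Case $\kappa>1$, $C$ large.* Fix $0<\epsilon<1$ with $(1+\kappa)\epsilon^{3/2}\le(\kappa-1)/2$. Take $G=\sqrt{1-y}$ for $y\le1-\epsilon$. Continue it along its tangent until it vanishes at $y=1+\epsilon$, and set $G=0$ beyond. Then $G^2\ge1-y$.

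On both nonzero pieces,
$$
(y-1)G+\kappa G^3\le(\kappa-1)(1-y/4).
$$
The derivative term is at most $c_\epsilon y/C^2$, and the convex kink at $y=1+\epsilon$ has the favorable sign. Hence $\mathcal E_\kappa\le0$ for large $C$.

For $\kappa\ge\kappa_\beta\ge4/3$, the bound (S2) implies (5). This proves Theorem 2(a) for the pump (8).

We also need an upper bound in the core. Since $z-z^3\le F_*$ for $z\ge0$, we have for $C\ge3$

$$
\mathcal N[Ar^2]\ge A(C^2-4)-F_*=F .
$$

Applying the lemma to the supersolution $\min(Ar^2,\sqrt\kappa)$ gives

$$
2n+W\le2N\le2A^2r^4. \tag{S3}
$$

### C. Uncorrected pump

For $P=\sqrt\eta F$, write $\Phi=\sqrt\eta\,(f+z_1+iz_2)$ with $z_1,z_2$ real and $|z|^2=z_1^2+z_2^2$. Define $L_\pm=-\nabla_r^2+y-1+(2\pm1)f^2$. The stationary equation becomes

$$
L_+z_1=-\tfrac\gamma2z_2-3fz_1^2-fz_2^2-z_1|z|^2,
$$
$$
L_-z_2=\tfrac\gamma2(f+z_1)-2fz_1z_2-z_2|z|^2 .
$$

For large $\lambda$, the operators $B_\pm=R_\lambda[\lambda+1-(2\pm1)f^2]$ preserve positivity. Since $L_\pm f\ge F$, we have $f\ge FR_\lambda1+B_\pm f$. The series $L_\pm^{-1}=\sum_jB_\pm^jR_\lambda$ therefore converges pointwise on bounded functions, and

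$$
|L_\pm^{-1}h|\le\|h\|_\infty\,f/F .
$$

As $f\le\sqrt\kappa$, for small $\gamma$ the system defines a contraction on a ball $\|z/f\|_\infty\le c\gamma$. All constants are independent of $C$.

The solution satisfies $(1+\beta)n\ge(1-c\gamma)^2N$. If $\kappa>\kappa_\beta$, condition (5) thus holds for $\gamma<\gamma_0$. This completes the proof of Theorem 2(a).

## III. Core modes

By (S2), $N\to\kappa$ at infinity. The essential spectrum of $H_m-\Omega\sigma_3$ therefore starts at

$$
(1+\eta)\kappa-1-\sqrt{\eta^2\kappa^2+\Omega^2},
$$

which is positive exactly when $|\Omega|<\Delta$.

Let $\Delta>1$ and $-2C<m<0$. The min–max values $\mu_j(\Omega)$ of $H_m-\Omega\sigma_3$ are continuous in $\Omega$, and they are nonnegative at $\Omega_m$ by (6). If $\mu_j(\Omega')\le0$ for some $\Omega'\in[\Omega_m,0]$, then $\mu_j$ vanishes at some $\omega\in[\Omega_m,\Omega']$.

This zero lies below the essential spectrum, so $\omega$ is an eigenvalue of $\mathcal L_m$. Theorem 1 then gives $\omega>\Omega_m$ and $Q>0$. If several $\mu_j$ vanish at the same $\omega$, the eigenvalue has at least that multiplicity.

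For $m=-C$, use the trial spinor $(e^{-A^{2/3}r^2},0)^T$. By (S3), its Rayleigh quotient for $H_{-C}-\Omega\sigma_3$ is at most $3A^{2/3}-1-\Omega$. This proves (10), since $3A^{2/3}<1$ is equivalent to $F<(C^2-6)F_*/2$.

To count modes, take $\Omega'=0$ and trial spinors with $v=0$. Summed over $m$, the upper-left block of $H_m$ is the planar operator $-\nabla^2-1+2n+W$. Its channels with $|C+m|\ge C$ are nonnegative, because (4) implies $2n+W\ge d$. So each of its negative eigenvalues yields a negative-energy mode.

On the disc $r^2\le1/(2A)$, the bound (S3) gives $2n+W\le1/2$. The number of modes is therefore at least the number of Dirichlet eigenvalues of this disc below $1/2$. By Weyl's law this is $(1+o(1))/(16A)$, which proves Theorem 3.

## IV. Instability below threshold

Let $2/3\le\eta\le1$ and $0<\Delta<1$, so that $1<\kappa<2$. Take $C$ large enough that (S2) holds and $(1-\Delta)C^2>1$. In the channel $m=-C$, the eigenvalue equation is

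$$
\nabla_r^2w=Mw,\qquad M=\begin{pmatrix}b-s&n\\ n&b+s\end{pmatrix}, \tag{S4}
$$

with $n=\eta N$, $b=(1+\eta)N-1+2y$ and $s=\omega+2y$.

We first classify the real eigenvalues. We then show that they cannot account for the negative-energy directions.

### A. Eigenmodes with $\omega\ge-\Delta$ have $Q>0$

First let $|\omega|\le\Delta$. The function $h(N)=(1+\eta)N-\sqrt{\eta^2N^2+\Delta^2}$ is concave, with $h(0)=-\Delta$ and $h(\kappa)=1$. By (S2), $h(N)\ge1-(1+\Delta)y$. Hence

$$
M\ge\big[h(N)-1+2y\big]-2y\sigma_3\ge(1-\Delta)y-2y\sigma_3 .
$$

For an eigenmode and a real, compactly supported Lipschitz function $\phi$,

$$
\langle\phi w,(H_{-C}-\omega\sigma_3)\phi w\rangle=\|\phi'w\|^2 .
$$

Choose $\phi=r\chi(r/R)$, with $\chi$ a smooth cutoff equal to 1 near the origin. Drop the kinetic term on the left and let $R\to\infty$. Since $r^2y=C^2$, we obtain

$$
2C^2Q\ge\big[(1-\Delta)C^2-1\big]\|w\|^2>0 .
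$$

Now let $\omega>0$. The second row of (S4) gives

$$
\int(b+s)|v|^2\le\int n|u||v|\le\frac{\eta\kappa}{2}\|u\|^2+\int\frac n2|v|^2 .
$$

By (S2) and $(1+\eta/2)\kappa<4$, we have $b+s-n/2\ge\eta\kappa/2+\kappa-1+\omega$. Hence $\|u\|>\|v\|$.

### B. Eigenmodes with $\omega<-4/3$ have $Q<0$

The first row of (S4) gives

$$
(-1-\omega)\|u\|^2\le\int N\big[\eta|u||v|-(1+\eta)|u|^2\big]\le\frac{\eta^2\kappa}{4(1+\eta)}\|v\|^2\le\frac14\|v\|^2 .
$$

Since $-1-\omega>1/3$, it follows that $\|u\|<\|v\|$.

### C. There is no eigenvalue in $-4/3\le\omega<-\Delta$

Set $\tau=\max\{0,(1+\omega)/(3+\omega)\}$, so that $0\le\tau<1/3$. We claim that the following are nonnegative at every radius:

$$
\begin{aligned}
J_1&=(1-\tau)(b+n)+(1+\tau)s,\\
J_2&=(1-\tau^2)n+2\tau s,\\
J_3&=(1+\tau)(b+n)-(1-\tau)s .
\end{aligned}
$$

Each is affine in $(N,y)$ with nonnegative coefficients, and $N+y\ge1$ by (S2). It suffices to check two points:

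| | $(N,y)=(1,0)$ | $(N,y)=(0,1)$ |
|---|---|---|
| $J_1$ | $2\eta(1-\tau)+(1+\tau)\omega$ | $1-\tau+(1+\tau)(2+\omega)$ |
| $J_2$ | $\eta(1-\tau^2)+2\tau\omega$ | $2\tau(2+\omega)$ |
| $J_3$ | $2\eta(1+\tau)-(1-\tau)\omega$ | $1+\tau-(1-\tau)(2+\omega)$ |

For $\omega\le-1$ we have $\tau=0$, and all entries are nonnegative because $\omega\ge-4/3\ge-2\eta$.

For $\omega>-1$ we have $1+\tau=(1-\tau)(2+\omega)$. The last entry then vanishes, and the first is at least $(1-\tau)(2\eta-1)>0$. Also $J_2(1,0)\ge16/27-1/4>0$. The other three entries are evidently positive.

Consider the nested cones

$$
\mathcal K_1=\{u\ge v\ge\tau u\}\ \subset\ \mathcal K_2=\{u+v\ge0,\ v\ge\tau u\}.
$$

The first is generated by $(1,1)$ and $(1,\tau)$, the second by $(1,\tau)$ and $(-1,1)$. The images of these generators under $M$ satisfy:

| Generator | $v-\tau u$ | $u-v$ | $u+v$ |
|---|---|---|---|
| $(1,1)$ | $J_1$ | $-2s$ | not needed |
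| $(1,\tau)$ | $J_2$ | $(1-\tau)(b-n)-(1+\tau)s$ | $J_3$ |
| $(-1,1)$ | $(1+\tau)(b-n)+(1-\tau)s$ | not needed | $2s$ |

Here $b-n=N-1+2y\ge0$. Thus $M$ preserves $\mathcal K_1$ in the outer region $s\le0$, and preserves $\mathcal K_2$ in the inner region $s\ge0$.

By (S2), $M-M(\infty)=O(r^{-2})$. For $|\omega|>\Delta$, the matrix $M(\infty)$ has one positive eigenvalue $k^2$ and one negative eigenvalue. Levinson's theorem [11] states that an integrable perturbation of a constant first-order system with distinct characteristic roots has a basis of solutions asymptotic to the unperturbed exponentials. We apply it to $\sqrt r\,w$ and its derivative. Up to a factor, the only solution that is square integrable at infinity satisfies

$$
w\sim r^{-1/2}e^{-kr}(1,\tau_*)^T,\qquad w'\sim-kw .
$$

Here $\tau_*$ is the positive root of $\eta\kappa(1-\tau_*^2)+2\omega\tau_*=0$. Since $J_2(1,0)>0$ and $\omega<0$, we have $\tau<\tau_*<1$. So both $w$ and $-w'$ lie in the interior of $\mathcal K_1$ at some large radius $r_1$.

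For $r<r_1$,

$$
-rw'(r)=-r_1w'(r_1)+\int_r^{r_1}Mw\,r'dr',\qquad w(r)=w(r_1)-\int_r^{r_1}w'\,dr' .
$$

Picard iteration of these equations preserves any closed convex cone that $M$ preserves. Hence $w$ and $-w'$ stay in $\mathcal K_1$ down to the radius where $s=0$, and in $\mathcal K_2$ from there to the origin.

On $\mathcal K_2$ the second component is nonnegative. Therefore $-rv'(r)\ge-r_1v'(r_1)>0$ for all $r<r_1$, and $v$ diverges at the origin. The solution is not an eigenmode.

### D. A nonreal eigenvalue exists

Eigenmodes with distinct eigenvalues in $(-\Delta,0)$ are $\sigma_3$-orthogonal, and by part A they have negative energy. The operator $H_{-C}$ has only finitely many negative directions, so there are finitely many such eigenvalues. Choose $\Omega\in(-\Delta,0)$ below all of them.

Then $\tilde H=H_{-C}-\Omega\sigma_3$ is invertible and has a finite number $q$ of negative directions. By (S3), $q$ is at least the number of negative eigenvalues of $-\nabla_r^2+2A^2r^4-(1-\Delta)$. This number diverges as $C\to\infty$, because $A\to0$. Take $C$ large enough that $q\ge5$.

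The form domain of $\tilde H$, with the product $[w,w']=\langle w,\tilde Hw'\rangle$, is a Pontryagin space with $q$ negative squares. The operator $(\mathcal L_{-C}-\Omega)^{-1}=\tilde H^{-1}\sigma_3$ is bounded, injective and self-adjoint for this product. Pontryagin's theorem states that a bounded self-adjoint operator on such a space has a $q$-dimensional invariant subspace on which $[w,w]\le0$. (See Ref. [12] for its use in counting unstable modes.)

Suppose that all eigenvalues of $\mathcal L_{-C}$ are real. Each eigenmode in this subspace satisfies

$$
[w,w]=(\omega-\Omega)Q\le0 .
$$

Part A excludes $\omega>\Omega$, and the choice of $\Omega$ excludes $-\Delta<\omega\le\Omega$. Parts B and C exclude $\omega<-\Delta$. Only $\omega=-\Delta$ remains.

There is no Jordan chain at this eigenvalue: $(\mathcal L_{-C}-\omega)w_1=w$ would force $Q(w)=0$, contrary to part A. The subspace would therefore consist of $q\ge5$ independent solutions of the fourth-order system (S4), which is impossible.

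Hence $\mathcal L_{-C}$ has a nonreal eigenvalue. Its coefficients are real, so it has one with $\operatorname{Im}\omega>0$. Under the pump (8), $\mathcal L_{-C}$ does not depend on $\gamma$, and the vortex is unstable for $\gamma<2\operatorname{Im}\omega$.

Under the uncorrected pump, $\mathcal L_{-C}$ changes by a bounded operator of norm $O(\gamma)$, by Sec. II C. The eigenvalue is isolated, since the essential spectrum is real, and so it persists for small $\gamma$. This proves Theorem 2(b).
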